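\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Asymptotics of eigenfunctions for arbitrary scattering data]
{Inverse scattering without the Szeg\H o and Blaschke conditions: asymptotics of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

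\begin{abstract}
Kupin, Peherstorfer, Volberg and Yuditskii proved that the reproducing kernels in a Faddeev--Marchenko space are asymptotically free if the reflection coefficient satisfies the Szeg\H o condition and the negative spectrum satisfies the Blaschke condition. We remove both assumptions. For arbitrary scattering data for which the kernels exist, either the chain of Hardy subspaces is constant, or the kernels are asymptotically free up to a Dollard-type factor $e^{i\beta(x)/\la}$ with $\beta(x)=o(x^{1/3})$. Both cases occur, and the bound is best possible. When one of the two classical conditions is kept, we determine exactly when the original asymptotics hold.
\end{abstract}

\maketitle

\section{Faddeev--Marchenko space beyond the Szeg\H o/Blaschke setting}\label{s1}

In the functional model of inverse scattering due to Volberg and Yuditskii \cite{VY}, the scattering data define an $L^2$-type space, and the generalized eigenfunctions are reproducing kernels of its Hardy subspaces. The basic question is whether these kernels look like free waves at infinity. In the continuous setting, Kupin, Peherstorfer, Volberg and Yuditskii \cite[Theorem 1.6]{KPVY} showed that they do under the Szeg\H o and Blaschke conditions. The discrete counterparts \cite{PVY1,PVY2} use the same two conditions.

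More general data arise from step-like potentials \cite{GR}, but there the decay of the potential at $+\infty$ is assumed in advance. For half-line problems, asymptotics beyond the Szeg\H o class are known under square summability of the coefficients or under weighted Szeg\H o conditions \cite{DS,DK,NPVY}. See also \cite{BD} for scattering for Krein strings in the Szeg\H o class. Here we assume only that the kernels exist.

The present section gives the definitions and the results. Section \ref{s2} describes the kernels by means of a unitary node. In Section \ref{s3} we factor the Jost function, and in Section \ref{s4} we prove the asymptotics. The first appendix (Section \ref{s5}) contains examples showing that the result is sharp. The second (Section \ref{s6}) treats the condition which replaces that of Blaschke.

\emph{Scattering data} $\{s,\nu\}$ consist of a measurable function $s$ on $\R$ with $|s|\le1$ and $s(-t)=\ol{s(t)}$, and a positive Borel measure $\nu$ on $\R_+=(0,\infty)$ which is finite on compact sets. They are called $s_+,\nu_+$ in \cite{KPVY}. On an interval $J\subset\R_+$, the Szeg\H o and Blaschke conditions read
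\begin{gather}
\int_J\frac{\log(1-|s(t)|^2)}{1+t^2}\,dt>-\infty,\label{Sz}\\
\nu|_J\ \text{is carried by a sequence }\{\ka_j\}\text{ with }\sum_j\frac{\ka_j}{1+\ka_j^2}<\infty.\label{Bl}
\end{gather}

\begin{definition}
For functions on $\R\cup i\R_+$ put
\[
g^\flat(t)=\ol{g(t)}-s(t)\ol{g(-t)},\qquad [f,g](t)=f(t)g^\flat(t)+f(-t)g^\flat(-t),
\]
so that $[f,f](t)=(1-|s(t)|^2)|f(t)|^2+|s(t)f(t)-f(-t)|^2$. The Faddeev--Marchenko space $L$ is the Hilbert space with the scalar product
\begin{equation}\label{norm}
\langle f,g\rangle=\frac1{2\pi}\int_0^\infty[f,g](t)\,dt+\int_0^\infty f(i\ka)\ol{g(i\ka)}\,d\nu(\ka).
\end{equation}
Let $H^2$ and $N^+$ be the Hardy and Smirnov classes in $\C_+$. Let $D(x)$ and $\hat D(x)$ consist of the functions of finite norm in $e^{i\la x}H^2$ and $e^{i\la x}N^+$, respectively. Their closures in $L$ are $H(x)$ and $\hat H(x)$.
\end{definition}

If \eqref{Sz} and \eqref{Bl} hold on $\R_+$, these are the two chains of Hardy subspaces of \cite{KPVY}. We treat them together: $(\cD,\cH)$ stands for either $(D,H)$ or $(\hat D,\hat H)$. A nonzero reproducing kernel exists at some point off the imaginary axis exactly when
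\begin{equation}\label{K}
0<\sup\{|f(\mu_1)|:\ f\in\cD(x_0),\ \|f\|\le1\}<\infty
\end{equation}
for some $x_0\in\R$ and $\mu_1\in\C_+\setminus i\R$. We shall see that $\cH(x)$ then has a reproducing kernel $k_x(\la,\mu)$ on the whole of $\C_+$ for all $x\ge x_0$. Let $k(\la,\mu)=i/(\la-\bar\mu)$, and let $\tilde k(\cdot,\mu)\in L$ equal $k(\cdot,\mu)$ on $\R$ and $0$ on $i\R_+$.

Two numbers attached to $\nu$ enter the results. For $n\in\Z$ and $a>0$, let $d_n(a)$ be the least degree of a monic polynomial $p$ with
\[
\int_{[2^n,2^{n+1})}|p(2^{-n}\ka)|^2e^{-2a(\ka+1/\ka)}\,d\nu(\ka)\le1 .
\]
With $\inf\emptyset=\infty$, set
\[
a_0=\inf\Big\{a:\sum_{n<0}2^{n}d_n(a)<\infty\Big\},\qquad
a_\infty=\inf\Big\{a:\sum_{n\ge0}2^{-n}d_n(a)<\infty\Big\}.
\]
Both numbers vanish if $\nu$ is finite or satisfies \eqref{Bl} on $\R_+$. Both are finite under \eqref{K}, by Lemma \ref{l:nu}.

\begin{theorem}\label{t1}
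Let $\{s,\nu\}$ be any scattering data satisfying \eqref{K}. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] $H(x_0)\subset\cH(x)$ for all $x\ge x_0$. For $\cH=H$ this says that the chain is constant.
\item[(b)] There is a real function $\beta$ with
\begin{equation}\label{beta}
\liminf_{x\to+\infty}\beta(x)\ge-a_0,\qquad \beta(x)=o(x^{1/3}),
\end{equation}
such that, for $\Theta_x(\la)=e^{i\la x+i\beta(x)/\la}$ and all $\la,\mu\in\C_+$,
\begin{gather}
\lim_{x\to+\infty}\Big\|\frac{k_x(\cdot,\mu)}{\ol{\Theta_x(\mu)}}-\Theta_x\,\tilde k(\cdot,\mu)\Big\|=0,\label{main}\\
\lim_{x\to+\infty}\frac{k_x(\la,\mu)}{\Theta_x(\la)\ol{\Theta_x(\mu)}}=k(\la,\mu).\label{point}
\end{gather}
\end{itemize}
\end{theorem}

The conclusion of \cite[Theorem 1.6]{KPVY} is \eqref{main} with $\beta\equiv0$. We call it the \emph{free asymptotics}. The extra factor has the form of Dollard's long-range correction \cite{Dol}, which for a potential $q$ would be given by $\beta(x)=-\frac12\int_0^xq$. The formulas of \cite{KPVY} for $x\to-\infty$ rest on the transmission coefficient. It is undefined for general data, and we do not consider that limit.

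Call the data \emph{regular at} $e\in\{0,\infty\}$ if at least one of \eqref{Sz}, \eqref{Bl} holds on some interval $J$ with endpoint $e$.

\begin{theorem}\label{t2}
Assume \eqref{K}. If the data are regular at $\infty$, then \textup{(b)} holds. If they are regular at $0$ and \textup{(b)} holds, then one can take $\beta\equiv-a_0$.
\end{theorem}

\begin{corollary}\label{c1}\hfill
\begin{itemize}
\item[i)] Let $s$ satisfy \eqref{Sz} on $\R_+$, and let $\nu$ be arbitrary. The free asymptotics hold if and only if $a_0=0$ and $a_\infty<\infty$.
\item[ii)] Let $\nu$ satisfy \eqref{Bl} on $\R_+$, and let $s$ be arbitrary. The free asymptotics hold if and only if the kernels exist, that is, \eqref{K} holds.
\end{itemize}
\end{corollary}

One might expect that \eqref{K} and $a_0=0$ always give the free asymptotics. The next theorem disproves this. In both of its parts, $\cH=H$ and $a_0=a_\infty=0$.

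\begin{theorem}\label{t3}\hfill
\begin{itemize}
\item[i)] For $d\nu=d\ka$ there is $s$ such that \eqref{K} and \textup{(a)} hold with $x_0=0$.
\item[ii)] Let $\gamma\ge0$ be integrable on $\R_+$ and vanish on $(1,\infty)$, and let $d\nu=e^{-2\gamma(\ka)/\ka}d\ka$. There is $s$ such that \eqref{K} and \textup{(b)} hold and
\[
\beta(x)\ge\inf_{\ka>0}\big(\ka^2x+\gamma(\ka)\big)-O(1).
\]
Consequently, for each positive $\eta(x)\to0$ there are data with
\[
\limsup_{x\to+\infty}\frac{\beta(x)}{\eta(x)x^{1/3}}=\infty .
\]
\end{itemize}
\end{theorem}

\section{Reproducing kernels and the unitary node}\label{s2}

\subsection{Notation and classical facts}
Write $\la=re^{i\phi}$ and $f^*(\la)=\ol{f(-\bar\la)}$. The map $f\mapsto f^*$ preserves the norm of $L$, and a bounded function of $\la^2$ is a multiplier of $L$. Let $Q$ be the open first quadrant, and put
\[
\Omega=\C_+\setminus i\R,\qquad \la_0=e^{i\pi/4},\qquad v=\frac{\la^2-i}{\la^2+i},\qquad \omega(t)=\frac{4t}{1+t^4}.
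\]
The function $v$ maps $Q$ conformally onto the unit disk, and we use it to define $H^p(Q)$ and $N^+(Q)$. The harmonic measure $m$ of $Q$ at $\la_0$ has density $\omega(r)/2\pi$ on both boundary rays. In $Q$,
\begin{equation}\label{dist}
(1-|v|)^{-1}\le(r+1/r)^2/\sin2\phi .
\end{equation}

Besides the standard theory of Hardy spaces \cite{Du}, we use the following facts.
\begin{itemize}
\item[(F1)] For a measure $\sigma$ on the unit circle and $p<1$, the Cauchy integral $\int(1-w\bar\zeta)^{-1}d\sigma(\zeta)$ has $H^p$ quasi-norm at most $C_p\|\sigma\|$. Its inner and outer boundary values differ a.e.\ by the density of $\sigma$.
\item[(F2)] Let $\sigma$ be a finite positive measure, $\log w\in L^1(\sigma)$ and $p>0$. If $\int|F|^pw\,d\sigma$ is bounded on a family of functions, then the $\log^+|F|$ are uniformly integrable. Also, a locally uniform limit of functions $F_n$ of Smirnov class is of Smirnov class if the $\log^+|F_n|$ are uniformly integrable for harmonic measure.
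\item[(F3)] (Levinson's $\log\log$ theorem, see \cite{Dom}.) A subharmonic function in $|w|<1$ which is at most $1/|\Re w|$ is bounded above in $|w|\le1/2$ by an absolute constant.
\item[(F4)] (Koml\'os \cite{Kom}.) A bounded sequence in $L^1$ has a subsequence all of whose subsequences have a.e.\ convergent Ces\`aro means.
\item[(F5)] (Khinchin--Ostrowski, see \cite[Chap.~II]{Pr}.) Suppose a bounded sequence in $H^p$, $p>0$, converges in the disk to $F$, and its boundary values converge a.e.\ on a set $E$. Then their limit equals $F$ a.e.\ on $E$.
\item[(F6)] (Chebyshev--Cartan.) Given a center and an interval of radii, every monic polynomial $p$ satisfies $|p|\ge c^{\deg p}$ on one of the corresponding circles. Here $c>0$ depends only on the interval.
\end{itemize}

For nonzero $F\in N^+$, let $a(F)$ and $b(F)$ be the largest $a$ and $b$ such that $e^{-ia/\la}$ and $e^{ib\la}$ divide its inner factor.

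\begin{lemma}\label{l:disc}
Let $\Delta',\Delta\subset\C_+$ be compact disks, with $\Delta'$ in the interior of $\Delta$. Let $p_T$ be the monic polynomial whose zeros are those of $F(T\la)$ in $\Delta$. Then $\sum_{n\in\Z}2^{-|n|}\deg p_{2^n}<\infty$. As $T\to0$ or $T\to\infty$, we have $\deg p_T=o(T+1/T)$ and, uniformly on $\Delta'$,
\[
\log\Big|\frac{F(T\la)}{p_T(\la)}\Big|=-b(F)\Im(T\la)-a(F)\Im\frac{-1}{T\la}+o(T+1/T).
\]
\end{lemma}

\begin{proof}
The claims on the degrees follow from the Blaschke condition. Consider the canonical factorization of $F$. The factors with zeros in $T\Delta$, divided by $p_T$, contribute $O(\deg p_T)$ to the logarithm. Any other zero $\zeta$ contributes $O(T\Im\zeta/(T^2+|\zeta|^2))$. The outer factor and the remaining singular factor contribute $O(\int T(T^2+t^2)^{-1}d\sigma(t))$, where $\sigma\ge0$, $\sigma(\{0\})=0$ and $\int(1+t^2)^{-1}d\sigma<\infty$. Since $T/(T^2+t^2)\le(T+1/T)/(1+t^2)$, dominated convergence finishes the proof.
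\end{proof}

Together with (F6), this gives along every ray in $\C_+$
\begin{equation}\label{ray}
\limsup_{r\to\infty}\frac{\log|F(\la)|}{\Im\la}=-b(F),\qquad
\limsup_{r\to0}\frac{\log|F(\la)|}{\Im(-1/\la)}=-a(F).
\end{equation}

\subsection{Existence of the kernels}
The set $\cD(x)$ is invariant under $*$. It also has the \emph{division property}: if $f$ belongs to it and $f(\mu)=0$, $\mu\in\C_+$, then $f/(\la^2-\mu^2)$ belongs to it. So $\cD(x)$ has no common zeros unless it is $\{0\}$.

From here to the end of the proof of Theorem \ref{t2} we assume \eqref{K}. Passing to the data $\{se^{2i\la x_0},e^{-2\ka x_0}\nu\}$, we take $x_0=0$.

For $f\in\cD(0)$, let $O_N$ be the outer function with $|O_N|=\min(1,N/|f|)$ on $\R$ and $O_N(i)>0$. Then $e^{i\la x}O_Nf/(\la+i)\in D(x)$, so $D(x)\ne\{0\}$ for all $x\ge0$. If $f\in D(0)$, then $O_Nf\to f$ in $L$, so bounded functions are dense in $D(0)$.

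For $f,g\in L$ and $\mu\in\Omega$ define
\begin{equation}\label{C}
\cC(f,g)(\mu)=\Big\langle\frac{vf}{v-v(\mu)},g\Big\rangle
=\frac{\mu^2+i}{2i}\Big\langle\frac{\la^2-i}{\la^2-\mu^2}f,g\Big\rangle .
\end{equation}
In the variable $v(\mu)$, this is the Cauchy integral of a measure of variation at most $\|f\|\|g\|$. That measure is the image under $v$ of $[f,g]\,dt/2\pi$ on $\R_+$ and of $f\bar g\,d\nu$ on $i\R_+$. By (F1),
\begin{equation}\label{jump}
\cC(f,g)(t)-\cC(f,g)(-t)=[f,g](t)/\omega(t)\quad\text{for a.e. }t>0 .
\end{equation}

\begin{lemma}\label{l:ker}
For $x\ge0$, $\cH(x)$ is a space of functions holomorphic in $\C_+$ and of Smirnov class in both quadrants, with scalar product \eqref{norm}. It is $*$-invariant, has the division property, and has no common zeros. There is an outer function $\Phi$ in $Q$ such that, uniformly on the unit ball of $\cH(0)$,
\begin{gather}
\|f\Phi\|_{H^{1/2}(Q)}\le C,\qquad \log|f(\la)|\le C(r+1/r)^2/\sin\phi,\label{growth}\\
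\log|f(r\la_0)|\le o(r^{-2})\quad(r\to0).\label{small}
\end{gather}
\end{lemma}

\begin{proof}
By symmetry, let $\mu_1\in Q$. Let $g\in L$ represent evaluation at $\mu_1$ on $\cD(0)$, and put $g_1=(1-\ol{v(\mu_1)}v)g$. For $f,h\in\cD(0)$ and $\mu\in Q$, the function
\[
\frac{v-v(\mu_1)}{v-v(\mu)}\big(h(\mu)f-f(\mu)h\big)
\]
lies in $\cD(0)$ and vanishes at $\mu_1$. Hence $h\,\cC(f,g_1)=f\,\cC(h,g_1)$ in $Q$. Choose $h$ with $h(\mu_1)\ne0$. Then $G=\cC(h,g_1)/h$ has bounded type in $Q$, $G(\mu_1)=1$, and $fG=\cC(f,g_1)$.

Let $\Phi$ be outer with $|\Phi|=|G|$ on $\partial Q$. As $f\in N^+(Q)$, (F1) gives the first bound in \eqref{growth} on the unit ball of $\cD(0)$. Therefore
\[
\log|f|\le-\log|\Phi|+2\log\frac C{1-|v|}\quad\text{in }Q .
\]
Since $\Phi$ is outer, $(1-|v|)\log|\Phi|$ is bounded and tends to $0$ as $|v|\to1$. This gives \eqref{small}. By \eqref{dist} and symmetry, it also gives $\log|f|\le C(r+1/r)^2/|\sin2\phi|$ in $\Omega$. Applying (F3) in the disks $|\la-ir|<r/2$, we obtain the second bound in \eqref{growth}.

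Thus a Cauchy sequence in $\cD(x)$ converges locally uniformly in $\C_+$ to some $f$, and after multiplication by $\Phi$ it converges in $H^{1/2}(Q)$. The same holds for the starred sequence. So the boundary values converge in measure, and by Fatou's lemma the sequence converges to $f$ in $L$. All the bounds pass to $f$.

If $f(\mu)=0$, we may choose the approximating functions to vanish at $\mu$. Their quotients by $\la^2-\mu^2$ then converge in $L$. For $\mu\in i\R_+$, this uses locally uniform convergence and the local finiteness of $\nu$.
\end{proof}

\subsection{The characteristic function and the Wronskian identity}
Fix $x\ge0$. Let $A=A_x$ be a unit vector proportional to $k_x(\cdot,\la_0)$. Its phase will be chosen in Section \ref{s4}. Put $B=B_x=vA^*$ and $\theta=\theta_x=B/A$. Formulas \eqref{CD} and \eqref{W} below extend those of \cite[Section 3]{KPVY}. The division argument goes back to de Branges \cite{dB}.

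\begin{lemma}\label{l:node}
We have
\begin{equation}\label{CD}
k_x(\la,\mu)=\frac{A(\la)\ol{A(\mu)}-B(\la)\ol{B(\mu)}}{1-v(\la)\ol{v(\mu)}} .
\end{equation}
The function $A$ has no zeros in $Q\cup i\R_+$. Moreover, $|\theta|<1$ in $Q$, $|\theta|=1$ on $i\R_+$, $\theta(\la_0)=0$, and
\begin{equation}\label{H2}
\|f/A\|_{H^2(Q)}\le\|f\|,\qquad f\in\cH(x).
\end{equation}
For $g=A$ and $g=B$ there is a function $G_g$, holomorphic in $\Omega$, such that
\begin{equation}\label{G}
\cC(f,g)=fG_g\quad(f\in\cH(x)),\qquad G_g=g^\flat/\omega\quad\text{a.e. on }\R_+ .
\end{equation}
Finally,
\begin{equation}\label{W}
AG_A-BG_B=1,\qquad |A|^2-|B|^2=\omega\quad\text{a.e. on }\R_+ .
\end{equation}
\end{lemma}

\begin{proof}
By the division property, multiplication by $v$ maps $\cH(x)\ominus\C A^*$ isometrically onto $\cH(x)\ominus\C A$. Comparing the reproducing kernels of these spaces gives \eqref{CD}. Since $k_x(\mu,\mu)>0$, we get $|B|<|A|$ in $Q$. On $i\R_+$ we have $|A|=|B|$, so a zero of $A$ there would be a common zero of $\cH(x)$. The kernel of the space $\cH(x)/A$ on $Q$ is dominated by the Szeg\H o kernel $(1-v(\la)\ol{v(\mu)})^{-1}$, which gives \eqref{H2}.

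For $f,h\in\cH(x)$ and $\mu\in\Omega$ put
\[
R=\frac{\la^2+i}{\la^2-\mu^2}\big(h(\mu)f-f(\mu)h\big)\in\cH(x)\ominus\C A^* .
\]
Then $vR$ is orthogonal to both $A$ and $B$. By \eqref{C}, this says that $h\,\cC(f,g)=f\,\cC(h,g)$, which defines $G_g$. Now \eqref{jump} reads
\[
f(t)G_g(t)-f(-t)G_g(-t)=\big(f(t)g^\flat(t)+f(-t)g^\flat(-t)\big)/\omega(t).
\]
Apply this to a nonzero $f\in D(x)$ and to $f/(\la+i)$. The two vectors $(f(t),f(-t))$ obtained are independent for a.e.\ $t$, and \eqref{G} follows.

Inserting \eqref{CD} in $f(\mu)=\langle f,k_x(\cdot,\mu)\rangle$ gives $f=A\,\cC(f,A)-B\,\cC(f,B)$. This is the first identity in \eqref{W}. The second is its boundary value, because $g^\flat=\bar g-sg^*$ and $AA^*=BB^*$.
\end{proof}

\section{The Jost function}\label{s3}

\subsection{Zeros}
The role of the Jost solution is played by
\begin{equation}\label{psi}
\psi=\psi_x=2^{-3/4}\big((\la^2+i)A+(\la^2-i)A^*\big)=2^{-3/4}(\la^2+i)(1+\theta)A .
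\end{equation}
It is holomorphic in $\C_+$, belongs to $N^+(Q)$, and satisfies $\psi^*=\psi$. Its zeros lie on $i\R_+$, and we denote them by $i\ka_j$. The function $M=(1-\theta)/(1+\theta)$ has positive real part in $Q$, and $M(\la_0)=1$. So \eqref{W} gives
\begin{equation}\label{mod}
|\psi(t)|^2=\frac{\sqrt2\,t}{\Re M(t)}\quad\text{a.e. on }\R_+,\qquad
\int_{\R_+}\frac{t}{|\psi|^2}\,dm\le1 .
\end{equation}
The function $1/(1+\theta)$ is the Cauchy integral of a probability measure. Hence \eqref{H2}, (F1) with $p=2/3$, and H\"older's inequality give
\begin{equation}\label{fpsi}
\|f/\psi\|_{H^{1/2}(Q)}\le C\|f\|,\qquad f\in\cH(x).
\end{equation}
Let $N_n(x)$ be the number of the $\ka_j$ in $[2^n,2^{n+1})$. The following bounds do not depend on the phase of $A_x$.

\begin{lemma}\label{l:zeros}
The zeros of $\psi_x$ are simple, and $N_n(x)\le C4^{|n|}$ for all $n\in\Z$ and $x\ge0$. If \textup{(a)} fails, then for some $x_1$
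\begin{equation}\label{Blinf}
\sum_{n\ge0}2^{-n}\sup_{x\ge x_1}N_n(x)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{CD}, $f_j=\psi/(\la^2+\ka_j^2)$ is a nonzero multiple of $k_x(\cdot,i\ka_j)$. So the zeros are simple, and the $f_j$ are mutually orthogonal.

\emph{A counting principle.} Put $T=2^n$ and $\Delta(\rho)=\{|\la-3i/2|\le\rho\}$. Let $X$ be the space of sums $f=\sum c_jf_j$ over $\ka_j\in[T,2T)$ with $\sum c_j=0$. Then $\dim X\ge N_n(x)-1$. For $f\in X$ we have $\la^2f=-\sum c_j\ka_j^2f_j$, whence
\[
\|(\la^2+\tfrac52T^2)f\|\le\tfrac32T^2\|f\| .
\]
On $\R\cup i\R_+$ outside $T\Delta(0.8)$ we have $|\la^2+\frac52T^2|\ge2T^2$. So at least $7/16$ of $\|f\|^2$ comes from the $\nu$-integral over $T\Delta(0.8)$. Fix a bounded nonzero $h\in D(0)$ with $\|h\|\le1/2$. It follows that
\begin{equation}\label{princ}
\text{no unit vector $f\in X$ satisfies $|f|\le|h|$ on $T\Delta(0.8)$.}
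\end{equation}

\emph{The general bound.} Apply Lemma \ref{l:disc} to $h$ with $\Delta=\Delta(1.4)$ and $\Delta'=\Delta(1.2)$. By (F6), there is $\rho\in[1,1.2]$ such that $\log|h|\ge-C2^{|n|}$ on the circle $\Gamma=T\partial\Delta(\rho)$. By \eqref{growth}, unit vectors $f\in X$ satisfy
\begin{equation}\label{circle}
\log|f/h|\le C4^{|n|}\quad\text{on }\Gamma .
\end{equation}
Imposing $\deg p_T+l$ linear conditions on $f$, we make $f/h$ holomorphic on $T\Delta(\rho)$, with a zero of order at least $l$ at the center. Then $|f/h|\le0.8^{\,l}\exp(C4^{|n|})$ on $T\Delta(0.8)$, which is less than $1$ for some $l=O(4^{|n|})$. By \eqref{princ}, $N_n(x)\le1+\deg p_T+l\le C4^{|n|}$.

\emph{The case when \textup{(a)} fails.} Now we can choose $h$ as above so that $h\notin\cH(x_1)$ for some $x_1>0$. Take a unit vector $g\perp\cH(x_1)$ with $\langle h,g\rangle\ne0$. The function $\varphi(y)=\langle e^{i\la y}h,g\rangle$ is continuous for $y\ge0$, vanishes for $y\ge x_1$, and has $\varphi(0)\neq0$.

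Put $R_f(\mu)=\langle f/(\la^2-\mu^2),g\rangle$ for $\mu\in\Omega$, and $h_1=e^{i\la x_1}h$. From
\[
\frac{e^{i(\la-\mu)x_1}-1}{\la^2-\mu^2}=\int_0^{x_1}\!\!\int_0^\infty e^{i\la(y+y')}e^{i\mu(y'-y)}\,dy'\,dy
\]
we obtain
\[
e^{-i\mu x_1}R_{h_1}(\mu)-R_h(\mu)=\int_0^{x_1}\varphi(y)\frac{\sin\mu y}{\mu}\,dy=:Y(\mu).
\]
For $f\in\cH(x_1)$, the division property gives $h_1R_f=fR_{h_1}$. That is,
\begin{equation}\label{fY}
f\,(Y+R_h)=h\,R_f\quad\text{in }\Omega .
\end{equation}

The function $Y$ is entire, even and nonzero, and it tends to $0$ along $\R$. Also $Y_1=e^{i\la x_1}Y\in H^\infty$. We have $b(Y_1)<x_1$, since otherwise $Y$ would be bounded in $\C_+$, hence in $\C$, hence zero.

Apply Lemma \ref{l:disc} to $h$ and $Y_1$, and (F6) to the product of the two polynomials. For large $n$ we get a circle $\Gamma$ on which \eqref{circle} holds and $|Y|\ge e^{cT}$. Let $x\ge x_1$, and let $f\in X$ be a unit vector. At the points of $\Gamma$ with $|\Re\mu|\ge1/T$, both $R_f$ and $R_h$ are bounded by $1/|\Im\mu^2|\le2$. There \eqref{fY} gives $|f/h|\le4e^{-cT}$. The rest of $\Gamma$ has angular size $O(T^{-2})$, and on it $\log|f/h|\le CT^2$.

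If $f/h$ is holomorphic on $T\Delta(\rho)$, the Poisson inequality now gives $\log|f/h|\le C-c'T$ on $T\Delta(0.8)$. By \eqref{princ}, $N_n(x)\le1+\deg p_T$ for all large $n$, uniformly in $x\ge x_1$. This proves \eqref{Blinf}.
\end{proof}

\subsection{Factorization}
We do not know that $\psi$ has bounded type in $\C_+$. So we use renormalized Blaschke products and Poisson integrals, as in \cite{DS,DK,NPVY}. Let $u=u_x=\log|\psi_x|$ on $\R_+$, which is $m$-integrable. Put
\begin{gather*}
S(\la)=S_x(\la)=\frac{2(1+\la^2)^2}{\pi i\la}\int_0^\infty\frac{t^2u(t)\,dt}{(1+t^2)^2(t^2-\la^2)},\\
\Pi(\la)=\Pi_x(\la)=\prod_{\ka_j<1}W\Big(\frac{i\ka_j}\la\Big)\prod_{\ka_j\ge1}W\Big(\frac\la{i\ka_j}\Big),\qquad W(w)=\frac{1-w}{1+w}\,e^{2w}.
\end{gather*}
Since $|t^2-\la^2|\ge2tr\sin\phi$,
\begin{equation}\label{Sbound}
|S(\la)|\le C\,\frac{(r+1/r)^2}{\sin\phi}\int_{\R_+}|u|\,dm .
\end{equation}
Since $\log W(w)=O(w^3)$ at $0$ and $\sum8^{-|n|}N_n(x)<\infty$, the product converges in $\C\setminus\{0\}$. It is unimodular on $\R\setminus\{0\}$. On the rays $\arg w=\pm\pi/4$, the radial derivative of $\log|W|$ is $\sqrt2|w|^2(1+|w|^2)/(1+|w|^4)>0$. Hence
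\begin{equation}\label{Pi1}
|\Pi(r\la_0)|\ge1,\qquad r>0 .
\end{equation}

\begin{lemma}\label{l:fact}
There are real numbers $\alpha(x)$ and $\beta(x)$ such that
\begin{equation}\label{fact}
\psi_x=\pm\,e^{i\alpha(x)\la+i\beta(x)/\la}\;\Pi_x\,e^{S_x}.
\end{equation}
\end{lemma}

\begin{proof}
The function $U=\log|\psi/(\Pi e^S)|$ is harmonic in $\C_+$, and $U(-\bar\la)=U(\la)$. We claim that it vanishes continuously on $\R\setminus\{0\}$.

Fix $t_0>0$, and let $V=\C_+\cap\{|\la-t_0|<t_0/4\}$. Take a nonzero $f\in D(x)$, and remove from its inner factor the zeros and the singular mass lying in $|\la-t_0|\le t_0/2$. The removed factor is bounded below on $i\R_+$, so the new $f$ is still in $D(x)$. Now $1/f\in N^+(V)$, and \eqref{fpsi} gives $1/\psi\in N^+(V)$. Thus $\log|\psi|$ is the Poisson integral in $V$ of its boundary values. Next, the identity
\[
\frac{(1+\la^2)^2t^2}{\la(1+t^2)^2(t^2-\la^2)}=\frac\la{t^2-\la^2}+\frac{\la^{-1}-\la t^2}{(1+t^2)^2}
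\]
shows that, near $t_0$, $\Re S$ is the Poisson integral of a cut-off of $u$, plus a harmonic function vanishing on $\R$. The claim follows.

Extend $U$ to $\C\setminus\{0\}$ by odd reflection. Since $\psi$ is zero-free and of bounded type in $Q$, we have $|\log|\psi||\le C/(1-|v|)$ there. For $\Re w\ge0$,
\[
|\log|W(w)||\le C\min(|w|,|w|^3)/|\sin\arg w| .
\]
Summing with the help of $N_n(x)\le C4^{|n|}$ gives $|\log|\Pi||\le C(r+1/r)^2/|\cos\phi|$. With \eqref{dist} and \eqref{Sbound}, we get $|U|\le C(r+1/r)^2/|\sin2\phi|$. By (F3), $|U|\le C(r+1/r)^2$.

By the two symmetries, the expansion of $U$ contains only terms $\Im\la^n$ with $n$ odd. The growth bound leaves only $n=\pm1$. Finally, $\psi/(\Pi e^S)$ is real on $i\R_+$, so the constant factor is $\pm1$.
\end{proof}

\subsection{A trace formula}
Let $J_0=(0,1)$ and $J_\infty=(1,\infty)$. Let $U_0$ and $U_\infty$ be the parts of $\C_+$ inside and outside the unit circle. Call the end $e\in\{0,\infty\}$ \emph{tame} if, for some $x_2\ge0$, the functions $\log^+|f|$ with $f\in\cH(x_2)$, $\|f\|\le1$, are uniformly integrable on $J_e$ with respect to $dt/(1+t^2)$. On compact subsets of $\R_+$ this is automatic, by \eqref{growth} and (F2).

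By \eqref{psi}, \eqref{growth}, \eqref{mod} and (F2), the following families are uniformly integrable:
\begin{equation}\label{UI}
\begin{aligned}
&\{u_x\}_{x\ge0}&&\text{on }\R_+\text{ with respect to }m,\\
&\{u_x^-\}_{x\ge0}&&\text{on }\R_+\text{ with respect to }dt/(1+t^2),\\
&\{u_x^+\}_{x\ge x_2}&&\text{on }J_e\text{ with respect to }dt/(1+t^2),\text{ if $e$ is tame.}
\end{aligned}
\end{equation}

\begin{lemma}\label{l:tame}
If $\infty$ is tame, then $e^{-i\la x}\cH(x)\subset N^+(U_\infty)$ for $x\ge x_2$, and $\bigcap_x\cH(x)=\{0\}$. If $0$ is tame, then $e^{ia_0/\la}\cH(x)\subset N^+(U_0)$ for $x\ge x_2$.
\end{lemma}

\begin{proof}
The inclusions hold with $\cD(x)$ in place of $\cH(x)$. At the end $0$ this is part of Lemma \ref{l:nu}. The map $\la+1/\la$ shows that the harmonic measure of $U_e$ is at most $C\,dt/(1+t^2)$ on the real part of the boundary, and at most $C\sin\phi\,d\phi$ on the semicircle. So tameness and \eqref{growth} give uniform integrability on all of $\partial U_e$. By (F2), the inclusions pass to the closure. Finally, a nonzero function in $N^+(U_\infty)$ cannot be divisible by $e^{i\la x}$ for every $x$.
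\end{proof}

\begin{lemma}\label{l:trace}
If \textup{(a)} fails, then $\infty$ is tame, and for all large $x$
\begin{equation}\label{trace}
\alpha(x)=x+2\sum_{\ka_j\ge1}\frac1{\ka_j}-\frac2\pi\int_0^\infty\frac{t^2u_x(t)}{(1+t^2)^2}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $x\ge x_1$, and let $\la\to\infty$ along the ray $\phi=2\pi/5$. By \eqref{Blinf}, the second product in $\Pi$ is a Blaschke product with imaginary zeros, times $\exp(-2i\la\sum_{\ka_j\ge1}\ka_j^{-1})$. The first product tends to $1$. Hence $\log|\Pi|/\Im\la\to2\sum_{\ka_j\ge1}\ka_j^{-1}$.

On our ray, $|t^2-\la^2|\ge r^2$, and the argument of $\la^3/(t^2-\la^2)$ lies in $[6\pi/5,7\pi/5]$. So for large $r$ the expression
\[
\frac1{\Im\la}\,\Im\frac{(1+\la^2)^2}{\la(t^2-\la^2)}
\]
is negative and bounded, uniformly in $t$. It tends to $-1$ for each $t$. Apply dominated convergence to $u^-$. Apply it also to $u^+$ if the integral below is finite, and use Fatou's lemma otherwise. We get
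\[
\tau:=\lim\frac{\log|\psi(\la)|}{\Im\la}=-\alpha(x)+2\sum_{\ka_j\ge1}\frac1{\ka_j}-\frac2\pi\int_0^\infty\frac{t^2u(t)\,dt}{(1+t^2)^2}\in[-\infty,\infty).
\]

Fix a nonzero $h\in D(0)$, and let $x\ge b(h)$ as well. The function $f=e^{i\la(x-b(h))}h$ lies in $D(x)$, and $b(f)=x$. By \eqref{fpsi}, $|f|\le Cr^4|\psi|$ on the ray for $r\ge1$. So \eqref{ray} gives $\tau\ge-x$. In particular, $\int_1^\infty u_x^+t^{-2}dt<\infty$.

Fix one such $x$ and call it $x_2$. Since $\log^+|f|\le u_{x_2}^++\log^+|f/\psi_{x_2}|$ for $f\in\cH(x_2)$, \eqref{fpsi} and (F2) show that $\infty$ is tame. Lemma \ref{l:tame} and \eqref{psi} then give $\tau\le-x$ for $x\ge x_2$.
\end{proof}

\section{Asymptotics of the kernels}\label{s4}

\subsection{Limit of the characteristic function}
For $s=0$, $\nu=0$ and $x=0$, the objects above can be taken to be
\[
A_\circ=\frac{2^{1/4}}{\la-\bar\la_0},\qquad\theta_\circ=\frac{\la_0-\la}{\la+\bar\la_0},\qquad M_\circ=\sqrt2\la-i,\qquad\psi_\circ=1 .
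\]
Multiplying $A_x$ by a unimodular constant $c$ multiplies $\theta_x$ by $\bar c^{\,2}$. We fix the phase so that $\theta_x'(\la_0)/\theta_\circ'(\la_0)\ge0$ and the sign in \eqref{fact} is plus.

The next lemma is an analogue of Remling's theorem that right limits are reflectionless \cite{Rem}, see also \cite{BLY}. We prove it directly.

\begin{lemma}\label{l:lim}
Suppose that $\bigcap_x\cH(x)=\{0\}$. Then $\theta_x\to\theta_\circ$ as $x\to+\infty$, both in $L^2(\R_+,m)$ and locally uniformly on $Q\cup i\R_+$.
\end{lemma}

\begin{proof}
Unit vectors in $\cH(x)$ tend weakly to $0$. By \eqref{growth} and Montel's theorem,
\begin{equation}\label{null}
\sup\{|f(\la)|:f\in\cH(x),\ \|f\|\le1\}\to0\quad\text{locally uniformly in }\C_+ .
\end{equation}

\emph{Step 1: limits inside.} Take any sequence $x_n\to\infty$. For $x=x_n$ consider
\[
w_1=AG_A=\cC(A,A),\quad w_2=BG_A=v\,\cC(A^*,A),\quad w_3=AG_B=\cC(A,B).
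\]
By \eqref{W} and $AA^*=BB^*$,
\begin{equation}\label{ids}
w_2=\theta w_1,\qquad w_2w_3=w_1(w_1-1),\qquad w_2w_2^*=w_1w_1^* .
\end{equation}
Also $\Re w_1\ge1/2$ in $Q$, and $w_1(\la_0)=1$.

Pass to a subsequence along which the three underlying measures converge weakly. The functions then converge in $\Omega$ to limits $\hat w_1,\hat w_2,\hat w_3$ with the same properties, and $\theta_{x_n}\to\hat\theta=\hat w_2/\hat w_1$ in $Q$. By \eqref{null}, the limit measures do not charge the open arc $v(i\R_+)$. So the $\hat w_j$ are holomorphic across $i\R_+$. On this ray $\Re\hat w_1=1/2$, and $|\hat\theta|=1$ by the last identity in \eqref{ids}.

\emph{Step 2: limits on $\R_+$.} By \eqref{G}, a.e.\ on $\R_+$,
\[
\omega w_1=|A|^2-sAA^*,\quad \omega w_2=B\bar A-sv(A^*)^2,\quad \omega w_3=A\bar B-s\bar vA^2 .
\]
By \eqref{H2} for $x=0$, the functions $A_x/A_0$ and $A_x^*/A_0$ are bounded in $H^2(Q)$. So (F4) gives a subsequence along which the Ces\`aro means of
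\[
|A|^2,\quad B\bar A,\quad A^2,\quad AA^*,\quad (A^*)^2
\]
converge a.e.\ on $\R_+$. After division by $A_0^2$, the last three means are bounded in $H^1(Q)$, and they tend to $0$ in $Q$ by \eqref{null}. By (F5), their limits on $\R_+$ are zero.

It follows that the Ces\`aro means of the $w_j$ converge a.e.\ on $\R_+$. They are bounded in $H^{1/2}(Q)$, by (F1) applied to the averaged measures. Using (F5) again, we find that a.e.\ on $\R_+$, in the Ces\`aro sense,
\begin{equation}\label{ces}
|A|^2\to\omega\hat w_1,\quad B\bar A\to\omega\hat w_2,\quad A\bar B\to\omega\hat w_3,\quad|B|^2\to\omega(\hat w_1-1).
\end{equation}
In particular, $\hat w_1$ is real and $\hat w_3=\ol{\hat w_2}$ a.e.\ on $\R_+$.

\emph{Step 3: identification.} Put $F=2\hat w_1-1$. The bounded harmonic function $\arg F$ in $Q$ vanishes a.e.\ on $\R_+$. So $F$ extends by reflection to the right half-plane, with positive real part. This real part vanishes on $i\R\setminus\{0\}$, and the Herglotz formula gives $F=c_1\la+c_2/\la$ with $c_1,c_2\ge0$. From $F(\la_0)=1$ we get $c_1=c_2=1/\sqrt2$. Now \eqref{ids} yields
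\[
\hat\theta\cdot\frac{\hat w_3}{\hat w_1}=\frac{\hat w_1-1}{\hat w_1}=\frac{\la^2-\sqrt2\la+1}{\la^2+\sqrt2\la+1}.
\]
On $\R_+$ this says that $|\hat\theta|^2=|\theta_\circ|^2$. So $|\hat\theta|=|\theta_\circ|$ a.e.\ on $\partial Q$.

The right-hand side has inner factor $v$ in $Q$, while $\hat w_3/\hat w_1\in N^+(Q)$ and $\hat\theta(\la_0)=0$. Hence $\hat\theta$ has inner factor $v$, as does $\theta_\circ$. Our normalization gives $\hat\theta=\theta_\circ$.

By \eqref{ces}, the Ces\`aro means of $|B-\theta_\circ A|^2$ tend a.e.\ to
\[
\omega\big(\hat w_1-1-|\theta_\circ|^2\hat w_1\big)=0 .
\]
Since $|A|^2\ge\omega$, the same holds for the bounded functions $|\theta_{x_n}-\theta_\circ|^2$. Therefore $\liminf\int_{\R_+}|\theta_{x_n}-\theta_\circ|^2dm=0$. The original sequence was arbitrary, so $\theta_x\to\theta_\circ$ in $L^2(\R_+,m)$ and in $Q$.

\emph{Step 4: the imaginary axis.} Let $I\subset i\R_+$ be a compact segment, and let $\mu\in I$. By \eqref{null}, for large $x$ at most half of the squared norm of any $f\in\cH(x)$ comes from a fixed compact neighborhood of $I$. Hence $\|(v-v(\mu))f\|\ge c\|f\|$, with $c$ depending only on $I$.

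Take $f=k_x(\cdot,\mu)$. By \eqref{CD},
\[
\|(v-v(\mu))f\|\le2|A(\mu)|,\qquad\|f\|^2=|A(\mu)|^2\,|\theta_x'(\mu)/v'(\mu)| .
\]
So $|\theta'_x|\le C$ on $I$ for large $x$. The functions $\theta_x$ converge to $\theta_\circ$ weak-$*$ on $\partial Q$, and by equicontinuity they converge uniformly on $I$. The Poisson formula completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
In case (a), $k_x(\mu,\mu)$ is bounded away from $0$. In case (b), it tends to $0$. So the cases exclude each other.

Suppose that (a) fails. Then $\infty$ is tame and $\bigcap\cH(x)=\{0\}$, by Lemmas \ref{l:trace} and \ref{l:tame}. Thus Lemma \ref{l:lim} applies. We prove (b) with the function $\beta$ from \eqref{fact}.

\emph{The Jost function.} Since $1+\theta_\circ$ has no zeros on $i\R_+$, each $N_n(x)$ vanishes for large $x$. Lemma \ref{l:zeros} and dominated convergence give
\[
\sum_{n\in\Z}8^{-|n|}N_n(x)\to0,\qquad\sum_{n\ge0}2^{-n}N_n(x)\to0 .
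\]
So $\Pi_x\to1$ locally uniformly in $\C\setminus\{0\}$, and the sum in \eqref{trace} tends to $0$.

By \eqref{mod}, $u_x\to0$ in measure. By \eqref{UI}, $\int_{\R_+}|u_x|\,dm\to0$, and the integral in \eqref{trace} tends to $0$. Thus $\alpha(x)-x\to0$. Moreover, $S_x\to0$ locally uniformly in $\C_+$ by \eqref{Sbound}, and locally in measure on $\R$ by (F1). Therefore
\[
\psi_x/\Theta_x\to1\quad\text{locally uniformly in $\C_+$ and locally in measure on $\R$.}
\]

By \eqref{psi} and Lemma \ref{l:lim}, $A_x/\psi_x\to A_\circ$ and $A_x^*/\psi_x\to A_\circ^*$ locally uniformly on $Q\cup i\R_+$ and locally in measure on $\R_+$. Since $\psi_x^*=\psi_x$, the same holds in the second quadrant and on $\R_-$. Inserting this in \eqref{CD} gives \eqref{point}; at $\la=-\bar\mu$ we use the maximum principle. For $F_x=k_x(\cdot,\mu)/\ol{\Theta_x(\mu)}$ we also get
\begin{equation}\label{Fx}
F_x/\Theta_x\to k(\cdot,\mu)\ \text{ locally in measure on }\R,\qquad\|F_x\|^2\to k(\mu,\mu).
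\end{equation}

\emph{The bounds on $\beta$.} Let $F$ belong to the set $\cI$ of Lemma \ref{l:nu}. The functions $e^{i\la x}F/(\la+i)\in D(x)$, $x\ge0$, have norms at most some $C_F$. So \eqref{point} at $\la=\mu=i\ka$ gives
\[
\liminf_{x\to+\infty}\beta(x)\ge\ka\log\frac{\sqrt{2\ka}\,|F(i\ka)|}{C_F(1+\ka)} .
\]
Letting $\ka\to0$ and using \eqref{ray}, we get $\liminf\beta\ge-a(F)$. By Lemma \ref{l:nu}, $\liminf\beta\ge-a_0$.

Next, evaluate \eqref{fact} at $r\la_0$ with $r=\ep x^{-1/3}$, where $\ep>0$ is fixed. By \eqref{small}, \eqref{Sbound} and \eqref{Pi1},
\[
\beta(x)\le\alpha(x)r^2+o(1/r)=\ep^2x^{1/3}+o(x^{1/3}).
\]
As $\ep$ is arbitrary, \eqref{beta} follows.

\emph{Convergence in norm.} Since $\beta(x)=o(x)$, integration by parts on compact intervals of $\R\setminus\{0\}$ shows that $\Theta_x^2\to0$ weak-$*$ in $L^\infty(\R)$.

Take any sequence of values $x\to\infty$, and pass to a subsequence along which the convergence in \eqref{Fx} holds a.e. Given $\ep>0$, Egorov's theorem provides a bounded set $E=-E\subset\R$ on which the convergence is uniform, and such that $\frac1{2\pi}\int_{\R\setminus E}|k(t,\mu)|^2dt<\ep$. Multiplication by the indicator of $E$ is an orthogonal projection $P$ in $L$. Write $\tilde k=\tilde k(\cdot,\mu)$. Then
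\[
\|P(F_x-\Theta_x\tilde k)\|\to0,\qquad
\|P\Theta_x\tilde k\|^2\to\frac1{2\pi}\int_E|k(t,\mu)|^2dt>k(\mu,\mu)-\ep ,
\]
because the terms containing $s$ carry the factor $\Theta_x^{\pm2}$. By \eqref{Fx}, we obtain $\limsup\|(1-P)F_x\|^2\le\ep$. Also $\|(1-P)\Theta_x\tilde k\|^2\le2\ep$. This proves \eqref{main}. \qed

\subsection{Proofs of Theorem \ref{t2} and Corollary \ref{c1}}
We first show that a regular end $e$ is tame. Under \eqref{Sz} near $e$, this follows from (F2) and $\int_0^\infty(1-|s|^2)|f|^2dt\le2\pi\|f\|^2$.

Suppose that \eqref{Bl} holds near $e$. Multiply a nonzero element of $D(0)$ by a Blaschke product and by $(\la+i)^{-2}$. We get $h\ne0$ which vanishes $\nu$-a.e.\ near $e$, with $h$ and $(\la^2-i)h$ in $D(0)$. Take $A=A_0$, and compute $hG_A$ by the second formula in \eqref{C}. Apart from the factor $\mu^2+i$, the contribution of $\nu$ is holomorphic and bounded near $e$. The contribution of the real line has the form
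\[
\frac1{2\mu}\int_0^\infty\Big(\frac1{t-\mu}-\frac1{t+\mu}\Big)\rho(t)\,dt,\qquad\rho\in L^1,
\]
and so has bounded type in $\C_+$. Thus $G_A\not\equiv0$ has bounded type in a half-neighborhood of $e$, and $\log|G_A|$ is integrable near $e$ with respect to $dt/(1+t^2)$. By \eqref{G} and (F1), $\int|fG_A|^{1/2}dm\le C$ on the unit ball of $\cH(0)$. By (F2), $e$ is tame.

If $\infty$ is tame, then $\bigcap\cH(x)=\{0\}$, which excludes (a).

Now let $0$ be tame, and assume (b). Fix a large $x$, and let $\la=r\la_0\to0$. Since $|t^2-\la^2|\ge t^2$, dominated convergence gives
\[
\frac{\Re S_x(\la)}{\Im(-1/\la)}\to-\frac2\pi\int_0^\infty\frac{u_x(t)\,dt}{(1+t^2)^2}.
\]
By Lemma \ref{l:tame}, $\limsup\log|\psi_x(\la)|/\Im(-1/\la)\le-a_0$. So \eqref{fact} and \eqref{Pi1} give
\[
\beta(x)\le-a_0+\frac2\pi\int_0^\infty\frac{u_x(t)\,dt}{(1+t^2)^2}.
\]
The integral tends to $0$ as $x\to+\infty$, by \eqref{UI}. With \eqref{beta}, we get $\beta(x)\to-a_0$. Replacing $\beta$ by its limit does not affect \eqref{main} or \eqref{point}. This proves Theorem \ref{t2}.

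Part ii) of Corollary \ref{c1} follows, since there $a_0=0$. In part i), let $s_e$ be the outer function with $|s_e|^2=1-|s|^2$. Multiplication by $s_e$ maps $\cD(x)$ boundedly into $e^{i\la x}H^2$, so point evaluations are bounded. By Lemma \ref{l:nu}, \eqref{K} is then equivalent to $a_0,a_\infty<\infty$, and otherwise all the spaces are $\{0\}$. Under \eqref{K}, we have \eqref{main} with $\beta\equiv-a_0$. Comparing the norms of the kernels shows that it holds with $\beta\equiv0$ only if $a_0=0$. \qed

\section{Appendix 1. Two examples}\label{s5}

We prove both parts of Theorem \ref{t3} together. The argument of $s$ will decrease steeply on a sequence of long intervals, a mechanism familiar from Beurling--Malliavin theory.

\emph{The data.} In part i), put $\zeta=\la^2$ and $\gamma=0$, and take the upper signs below. In part ii), put $\zeta=-\la^{-2}$ and take the lower signs. In both cases $\zeta$ maps $Q$ onto the upper half-plane, and $\R_+$ onto $\pm\R_+$.

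Let $G_1$ be the outer function in $Q$ with modulus $1$ on $\R_+$ and $e^{-\gamma(\ka)/\ka}$ at $i\ka$. It exists because $\gamma$ is integrable. It extends by reflection to the right half-plane, and $\log|G_1|=o(|\zeta|)$ as $\zeta\to\infty$ with $\pm\Re\zeta\ge0$.

Let $T_1\ge1$, $T_{n+1}\ge10T_n$ and $M_n=T_n/n!$. Define
\[
G=G_1\exp\Big(-\sum_{n\ge1}\frac{M_n\zeta}{\zeta+iT_n}\Big)\quad\text{in }Q .
\]
Every term of the sum has nonnegative real part, so $|G|\le|G_1|\le1$. On $\R_+$ put
\[
s_1=G/\bar G=G_1^2\exp\Big(2i\sum_{n\ge1}\frac{M_nT_n\zeta}{\zeta^2+T_n^2}\Big).
\]
In part i), let $s=s_1$ on $\R_+$. In part ii), let $s=s_1$ on $(0,1)$ and $s=0$ on $(1,\infty)$. Extend $s$ to $\R$ by symmetry.

Put $w=\zeta/T_n$ and $V_n=\{\Re\la>0:\ |w\mp3|\le1\}$. The function $s_1$ is holomorphic near $V_n$. There the terms of index greater than $n$ add up to $O(T_n/(n+1)!)=o(M_n)$. Let $T_n$ grow so fast that $\sqrt{T_n}$, $\sup_{V_n}|\log|G_1||$ and $\sum_{l<n}T_l$ are also $o(M_n)$. Then
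\begin{equation}\label{logs}
\log|s_1|=2M_n\frac{(|w|^2-1)\Im w}{|w^2+1|^2}+o(M_n)\quad\text{on }V_n .
\end{equation}

\emph{The kernels exist.} Since $d\nu\le d\ka$, the Fej\'er--Riesz inequality gives $D(x)=e^{i\la x}H^2$ for $x\ge0$. Let $f\in H^2$ and $\mu\in Q$. Integrate $2\la fG/(\la^2-\mu^2)$ around $Q$, and $2\la fG^*/(\la^2-\mu^2)$ around the second quadrant. Adding the results, we get
\[
\pi i\,f(\mu)G(\mu)=\int_0^\infty\frac{t\,\ol{G(t)}\,\big(s_1(t)f(t)-f(-t)\big)}{t^2-\mu^2}\,dt
-2i\int_0^\infty\frac{\ka f(i\ka)\Im G(i\ka)}{\ka^2+\mu^2}\,d\ka .
\]
Here $|s_1(t)f(t)-f(-t)|^2\le2[f,f](t)$ and $|G(i\ka)|^2d\ka\le d\nu$. The Cauchy--Schwarz inequality gives \eqref{K} with $x_0=0$.

\emph{The spaces are large.} Fix $x>0$. In part i), put $E=1$ and $I=e^{i\la x}$. In part ii), put
\[
a=\inf_{\ka>0}(\ka^2x+\gamma(\ka)),\qquad E=e^{i\la x+ia/\la},\qquad I=e^{-ia/\la}.
\]
In both cases $EI=e^{i\la x}$ and $|E(i\ka)|^2d\nu\le d\ka$. So $\|Ef\|\le C\|f\|_{H^2}$ with an absolute constant. We claim that
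\begin{equation}\label{incl}
EH^2\subset H(x).
\end{equation}

Let $g\in L$ be orthogonal to $H(x)$, and note that $g^\flat\in L^2(\R)$. By Cauchy's formula, for $f\in H^2$,
\[
\langle Ef,g\rangle=\frac1{2\pi}\int_\R fY\,dt,\qquad Y=Eg^\flat+Z,\qquad
Z(\la)=\int_0^\infty\frac{E(i\ka)\ol{g(i\ka)}}{i(\la-i\ka)}\,d\nu(\ka).
\]
Here $Z$ is the Cauchy integral of a density in $L^2(d\ka)$. So $|Z|\le C|\Re\la|^{-1/2}$, and $Z\in L^2(\R)$ by Hilbert's inequality. The relation $g\perp EIH^2$ means that $IY\in H^2$. We must show that $Y\in H^2$.

The function $\Psi=(Y-Z)/E$ is holomorphic in $\Omega$, with boundary values $g^\flat$. It is of class $H^2$ near every point of $\R\setminus\{0\}$. Where $|s|=1$, we have $g^\flat(t)=-s(t)g^\flat(-t)$. Hence $-s_1(\la)\Psi(-\la)$ continues $\Psi$ holomorphically from the upper half of $V_n$ to a neighborhood of $V_n$.

On $V_n$ and $-V_n$, both $\log|E|$ and $\log|I|$ are $O(\sqrt{T_n})$. Also $|IY|\le C(\Im\la)^{-1/2}$ in $\C_+$. So \eqref{logs} gives
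\[
\log|\Psi|\le-cM_n\max(-\Im w,0)+o(M_n)+\tfrac12\log\frac1{|\Im w|}\quad\text{on }V_n .
\]
By the Poisson inequality in the variable $w$, we get $\log|\Psi|\le-c'M_n$ for $|w\mp3|\le1/2$ and large $n$.

The upper half of this set contains $T\Delta'$, where $T=T_n^{\pm1/2}$ and $\Delta'\subset Q$ is a fixed disk. Since $Y=E\Psi+Z$,
\[
\log|IY|\le\log|I|+o(T+1/T)\quad\text{on }T\Delta' .
\]
Lemma \ref{l:disc} and (F6) show that $I$ divides the inner factor of $IY$, unless $Y=0$. So $Y\in H^2$, and \eqref{incl} is proved.

\emph{Conclusion.} In part i), \eqref{incl} says that $H(x)=H(0)$. In part ii), the data are regular at $\infty$, so (b) holds. Testing the kernel on $E/(\la+i)$ gives $k_x(i,i)\ge ce^{2a-2x}$. By \eqref{point}, $\beta(x)\ge a-O(1)$.

Finally, given $\eta$, choose $\ka_j\le4^{-j}$ so small that $x_j=2^{-j}\ka_j^{-3}$ satisfies $\eta(x_j)\le4^{-j}$. Let $\gamma=\sum_{j\ge1}2^{-j}\ka_j^{-1}\mathbf 1_{(0,\ka_j]}$. Then
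\[
\beta(x_j)\ge2^{-j}\ka_j^{-1}-O(1)=2^{-2j/3}x_j^{1/3}(1-o(1)).
\]
This completes the proof of Theorem \ref{t3}. \qed

\section{Appendix 2. On the condition imposed on the measure}\label{s6}

The following lemma does not use \eqref{K}. Of the preceding results, it relies only on Lemma \ref{l:disc}.

\begin{lemma}\label{l:nu}
Let $\cI$ be the set of nonzero $F\in H^\infty$ with $\int|F(i\ka)|^2d\nu<\infty$. For every $x\in\R$,
\[
\cD(x)\ne\{0\}\iff\cI\ne\emptyset\iff a_0,a_\infty<\infty .
\]
In this case $a_0=\inf_{F\in\cI}a(F)$, and $a(f)\ge a_0$ for all nonzero $f\in\cD(0)$.
\end{lemma}

\begin{proof}
If $F\in\cI$, then $e^{i\la|x|}F/(\la+i)\in D(x)$. Conversely, if $0\ne f\in\cD(x)$, then $Oe^{i\la|x|}f\in\cI$ for a suitable outer $O$ with $|O|\le1$. This gives the first equivalence. It also reduces the last claim to the formula for $a_0$.

Let $F\in\cI$. Apply Lemma \ref{l:disc} with $\Delta'\supset[i,2i]$. For $\ka\in[2^n,2^{n+1})$ and $|n|\to\infty$,
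\[
|F(i\ka)|\ge|p_{2^n}(i2^{-n}\ka)|\exp\big(-b(F)\ka-a(F)/\ka-o(\ka+1/\ka)\big).
\]
The integrals of $|F|^2d\nu$ over these intervals tend to $0$. So $d_n(a)\le\deg p_{2^n}$ as $n\to-\infty$ if $a>a(F)$, and as $n\to+\infty$ if $a>b(F)$. Thus $a_0\le a(F)$ and $a_\infty\le b(F)$.

Conversely, let $a>a_0$ and $b>a_\infty$. Take polynomials realizing $d_n(a)$ for $n<0$, and $d_n(b)$ for $n\ge0$. We may assume that their zeros $\xi_{n,j}$ lie in $[1,2]$, because moving a zero to the nearest point of this segment does not increase the modulus on it. The points $i2^n\xi_{n,j}$ satisfy the Blaschke condition. Let $B_1$ be their Blaschke product. For $\ka\in[2^n,2^{n+1})$,
\[
|B_1(i\ka)|\le\prod_j|2^{-n}\ka-\xi_{n,j}| .
\]
For $\ep>0$ put $F=B_1e^{-i(a+\ep)/\la}e^{i(b+\ep)\la}$. The integral of $|F|^2d\nu$ over the $n$-th interval is at most $C\exp(-\ep2^{|n|})$. Hence $F\in\cI$ and $a(F)=a+\ep$, which completes the proof.
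\end{proof}

\end{document}
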